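\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title{A short proof of multiple convergence along Hardy sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis characterized the Hardy field functions $a(t)$ of polynomial growth for which the averages $\frac1N\sum_{n=1}^N T^{[a(n)]}f_1\cdots T^{\ell[a(n)]}f_\ell$ always converge in the mean, and he identified the limit for typical $a(t)$. We give a short proof of both results. On progressions of fixed length, a function such as $t^{3/2}$ or $t\log t$ is close to a polynomial whose leading coefficient we are free to choose. A generic choice and a compactness argument reduce the analysis on nilmanifolds to Leibman's theorem about a single polynomial orbit. We use no quantitative equidistribution theory and no earlier ergodic or equidistribution theorem for Hardy sequences.
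\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $T$ be an invertible measure preserving transformation of a probability space and let $f_1,\ldots,f_\ell$ be bounded functions. The averages
\begin{equation}\label{E:averages}
\frac1N\sum_{n=1}^N T^{s(n)}f_1\cdot T^{2s(n)}f_2\cdots T^{\ell s(n)}f_\ell
\end{equation}
first appeared, with $s(n)=n$, in Furstenberg's proof of Szemer\'edi's theorem \cite{Fu77}. Their mean convergence in that case is due to Host and Kra \cite{HK05a} (see also \cite{Zi07}), and integer polynomials $s(n)$ were treated in \cite{HK05b} and \cite{Lei05b}. Frantzikinakis \cite{Fr10} then settled the case $s(n)=[a(n)]$, where $a(t)$ has polynomial growth and lies in a Hardy field. He found necessary and sufficient conditions for convergence, and showed that sequences like $[n^{3/2}]$, $[n\log n]$ and $[n^2+\sqrt3\,n]$ give the same limit as $s(n)=n$.

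His proof has two halves. The first reduces the problem to nilsystems. The second, which treats nilsystems, is delegated to the companion paper \cite{Fr09}. There $a(t)$ is replaced by Taylor polynomials on intervals of growing length. Since the polynomial changes with the interval, the argument calls on the quantitative equidistribution theorem of Green and Tao \cite{GT12}.

Later work has mainly widened the scope of these results. Richter \cite{Ri23}, and Bergelson, Moreira and Richter \cite{BMR24}, treat whole families of Hardy field functions by different and much longer arguments. The criterion of Frantzikinakis and Kuca \cite{FK22} for the averages \eqref{E:averages} takes equidistribution on nilmanifolds as an input. The recent work of Best and Ferr\'e Moragues \cite{BF26} on $[n\sin n]$ follows the route of \cite{Fr09} and again relies on \cite{GT12}.

We show here that a qualitative argument suffices. One lemma based on Taylor's formula serves both halves of the proof, and the appeal to \cite{Fr09} and \cite{GT12} is replaced by the short compactness argument of Proposition~\ref{P:compact}. Apart from standard background, we quote two theorems, both of which the original proof also rests on: the structure theorem of Host and Kra, and Leibman's equidistribution theorem.

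\section{Main results}
A \emph{system} $(X,\X,\mu,T)$ consists of a Lebesgue probability space and an invertible measure preserving transformation of it. A \emph{Hardy field} is a field of germs at $+\infty$ of real functions that is closed under differentiation, and $\cH$ is the union of all such fields. We write $a\prec b$ if $a(t)/b(t)\to0$, and $a\ll b$ if $|a(t)|\le C|b(t)|$ for some $C$ and all large $t$. \emph{Polynomial growth} means that $a(t)\prec t^k$ for some $k\in\N$.

\subsection{Convergence}
Call a sequence of integers $s(n)$ \emph{good for multiple convergence} if the averages \eqref{E:averages} converge in $L^2(\mu)$ for all systems, all $\ell\in\N$, and all $f_1,\ldots,f_\ell\in L^\infty(\mu)$. We prove the following two results, which are Theorems~2.1 and~2.2 of \cite{Fr10}.

\begin{theorem}\label{T:conv}
Let $a\in\cH$ be of polynomial growth.

Then $[a(n)]$ is good for multiple convergence exactly when one of the following holds:
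\begin{itemize}
\item[(i)] $|a(t)-cp(t)|\succ\log t$ for all $c\in\R$ and $p\in\Z[t]$;
\item[(ii)] $a(t)-cp(t)$ has a finite limit for some $c\in\R$ and $p\in\Z[t]$;
\item[(iii)] $a(t)-t/m\ll\log t$ for some non-zero integer $m$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T:formula}
Let $a\in\cH$ be of polynomial growth and satisfy \textup{(i)}.

Then the averages \eqref{E:averages} have the same limit in $L^2(\mu)$ for $s(n)=[a(n)]$ as for $s(n)=n$.
\end{theorem}

\begin{remarks}
$\bullet$ The necessity of the conditions in Theorem~\ref{T:conv} is due to Boshernitzan, Kolesnik, Quas and Wierdl \cite{BKQW05}, and is quoted in \cite{Fr10}. We include a direct proof.

$\bullet$ Together with Furstenberg's theorem, Theorem~\ref{T:formula} gives multiple recurrence along $[a(n)]$ under condition (i). We do not revisit the remaining recurrence results of \cite{Fr10}, nor its results on several different sequences.
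\end{remarks}

\subsection{Structure of the article and main ideas}
Section~\ref{S:background} states the facts that we quote.

In Section~\ref{S:models} we approximate $a(t)$ by polynomials on progressions. The device of passing to progressions with difference about $|a^{(k)}|^{-1/k}$ comes from \cite[Lemma~4.4]{Fr10}, where it makes the Taylor polynomial monic for the first half of the proof; see also \cite{FW09}. Our observation is that, if the length of the progressions is kept fixed, the same device produces any leading coefficient of the right sign. This lets us choose the coefficient after seeing the nilmanifold.

In Section~\ref{S:char} we reduce to nilsystems by Bergelson's PET induction \cite{Be87}. The conclusion is that of \cite[Theorem~2.4]{Fr10}. We shorten the argument by keeping the distinguished function at time $0$ and treating the lower order coefficients as parameters. This removes the need for product systems and for any hypothesis on the differences of the polynomials.

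In Section~\ref{S:nil} we treat nilsystems. Once the leading coefficient is fixed and generic, every orbit in the closure of our family of polynomial orbits is equidistributed. This closure is compact, so the equidistribution is uniform. The compactness of the space of polynomial orbits is known (see \cite[Chapter~14]{HK18}), and the passage from pointwise to uniform convergence is a classical argument in the spirit of \cite{Ox52} and \cite{KW82}. Integer parts are removed by adding a circle, as in \cite{Fr09} and \cite{Fr10}.

Section~\ref{S:proofs} assembles the proofs.

\subsection{Notational conventions}
We write $Tf=f\circ T$, $e(t)=e^{2\pi it}$, $\{t\}=t-[t]$, $\T=\R/\Z$, and $\E_{n\le N}$ for the average over $n=1,\ldots,N$. By multilinearity we may take the $f_i$ to be real and bounded by $1$, and we put
$$
V(n)=T^nf_1\cdot T^{2n}f_2\cdots T^{\ell n}f_\ell .
$$
For $k\in\N$, $\alpha\ne0$ and $p\in\R[t]$ we use the families of real polynomials
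$$
\cL(k,\alpha)=\{\alpha t^k+q(t)\colon \deg q<k\},\qquad
\cS(p)=\{p(t+m)+s\colon m\in\Z,\ s\in\R\}.
$$
Both are invariant under the shift $t\mapsto t+1$.

\section{Background material}\label{S:background}
\subsection{Hardy fields}
Each $a\in\cH$ lies in a Hardy field that also contains $\log t$ and the real polynomials (see \cite{Bos94}). An element of a Hardy field is eventually monotone, eventually of constant sign, and has a limit in $[-\infty,\infty]$. Hence L'H\^opital's rule gives
\begin{equation}\label{E:hopital}
a\prec t^k\ \Longrightarrow\ a^{(k)}\to0,\qquad\qquad a\ll\log t\ \Longrightarrow\ a'\ll1/t.
\end{equation}

\subsection{Nilmanifolds}
A \emph{nilmanifold} is a quotient $Y=G/\Gamma$ of a nilpotent Lie group by a discrete cocompact subgroup; $m_Y$ is its Haar measure. A \emph{nilsystem} is the translation of $Y$ by some $b\in G$, and a \emph{nilsequence} is a sequence $F(b^ny)$ with $F\in C(Y)$ and $y\in Y$. Every nilsequence can be written as $F(b^n\Gamma)$ with $G$ connected and simply connected: use \cite[\S1.11]{Lei05a} and conjugate $b$ to move the base point. For the rest of this subsection $G$ is of this kind, so that $b^t$ is defined for real $t$.

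A \emph{horizontal character} is a continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subset\Z$. There are countably many of them. By Malcev's theory \cite[Chapter~5]{CG90}, their kernels, and the terms $G=G^{(1)}\supset G^{(2)}\supset\cdots$ of the lower central series, are closed, connected and simply connected, and meet $\Gamma$ in cocompact subgroups.

Fix $k\in\N$. Put $G_0=G$ and $G_i=G^{(\lceil i/k\rceil)}$ for $i\ge1$, so that $[G_i,G_j]\subset G_{i+j}$, and take $D\ge k$ with $G_{D+1}$ trivial. By the Lazard--Leibman theorem (see \cite[Chapter~14]{HK18}), the sequences
\begin{equation}\label{E:poly}
g(n)=g_0\,g_1^{\binom n1}\cdots g_D^{\binom nD},\qquad g_i\in G_i,
\end{equation}
form a group under pointwise multiplication. Since $G_k=G$, this group contains $b^{p(n)}$ for all $b\in G$ and all $p\in\R[t]$ of degree at most $k$.

\begin{theorem}[{Leibman \cite[Theorems A and C]{Lei05a}}]\label{T:Leibman}
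Let $g(n)$ be as in \eqref{E:poly}.

Then $\E_{n\le N}F(g(n)\Gamma)$ converges for every $F\in C(Y)$. If $\E_{n\le N}e(\eta(g(n)))\to0$ for every non-zero horizontal character $\eta$, then the limit is $\int F\,dm_Y$.
\end{theorem}

We also use Weyl's theorem in its uniform form: $\E_{n\le N}e(q(n))\to0$ uniformly over $q\in\cL(k,\alpha)$ if $\alpha$ is irrational, and uniformly over $q\in\cS(p)$ if $p-p(0)$ has an irrational coefficient.

\subsection{Ergodic theory}
For an ergodic system and real $f\in L^\infty(\mu)$, the Host--Kra seminorms are given by
$$
\nnorm f_1=\Big|\int f\,d\mu\Big|,\qquad
\nnorm f_{s+1}^{2^{s+1}}=\lim_{M\to\infty}\E_{m\le M}\nnorm{f\cdot T^mf}_s^{2^s}.
$$
They are $T$-invariant, so H\"older's inequality yields
\begin{equation}\label{E:holder}
\limsup_{M\to\infty}\E_{|m|\le M}\nnorm{f\cdot T^mf}_s\le\nnorm f_{s+1}^2.
\end{equation}

\begin{theorem}[Host and Kra \cite{HK05a}]\label{T:HK}
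Every ergodic system has a factor $\cZ$, the \emph{nilfactor}, which is an inverse limit of nilsystems and is such that $\E(f|\cZ)=0$ implies $\nnorm f_s=0$ for all $s\in\N$.
\end{theorem}

\section{Polynomial models for Hardy sequences}\label{S:models}
\subsection{A model problem}
Take $a(t)=t\log t$ and fix $H\in\N$ and $\alpha>0$. If $r=[\sqrt{2\alpha m}]$, then for $1\le h\le H$ we have, as $m\to\infty$,
$$
a(m+rh)=m\log m+r(1+\log m)\,h+\alpha h^2+o(1).
$$
We have no control over the first two coefficients, but $\alpha$ is ours to choose. It is therefore enough to understand averages along $\cL(2,\alpha)$, uniformly over this family, for one convenient value of $\alpha$.

\subsection{The general case}
Let $\cP\subset\R[t]$. We say that $a(t)$ is \emph{modelled on} $\cP$ if the following holds for all $H\in\N$ and $\varepsilon>0$. After discarding $o(N)$ elements, $\{1,\ldots,N\}$ can be partitioned into progressions $\{m+r,\ldots,m+Hr\}$, for each of which some $p\in\cP$ satisfies
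$$
|a(m+rh)-p(h)|\le\varepsilon\qquad(1\le h\le H).
$$

\begin{lemma}\label{L:model}
Let $a\in\cH$ be of polynomial growth.
\begin{itemize}
\item[(a)] If $a-p\ll\log t$ for some $p\in\R[t]$, then $a$ is modelled on $\cS(p)$.
\item[(b)] If there is no such $p$, then there are $k\in\N$ and $\sigma=\pm1$ such that $a$ is modelled on $\cL(k,\sigma\alpha)$ for every $\alpha>0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $u=a-p$. By \eqref{E:hopital} we have $u'\to0$, so $a(m+h)=p(m+h)+u(m)+o(1)$ for $h\le H$ as $m\to\infty$. Use consecutive intervals of length $H$.

(b) Choose $k$ with $a\prec t^k$, so that $a^{(k)}\to0$. If $a^{(k)}\ll t^{-k}$, then integrating $k$ times would give $a-p\ll\log t$ for some $p\in\R[t]$. Hence $t^k|a^{(k)}(t)|\to\infty$. Let $\sigma$ be the eventual sign of $a^{(k)}$ and put
$$
\rho(t)=\big(k!\,\alpha/|a^{(k)}(t)|\big)^{1/k},
$$
so that $1\prec\rho\prec t$. The function $|\rho'|^k$ is a constant multiple of $(a^{(k+1)})^k/(a^{(k)})^{k+1}$, which lies in a Hardy field. So $\rho'$ has a limit, and since $\rho\prec t$ this limit is $0$.

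Starting from a large integer $n_0$, set $r_j=[\rho(n_j)]$ and $n_{j+1}=n_j+Hr_j$. The block $(n_j,n_{j+1}]$ is partitioned by the progressions $\{m+r_j,\ldots,m+Hr_j\}$ with $n_j-r_j<m\le n_j$. On each of them Taylor's formula gives
$$
a(m+r_jh)=q(h)+\sigma\alpha h^k\big(r_j/\rho(\xi)\big)^k,
$$
where $q$ is a polynomial of degree less than $k$ and $\xi=\xi(h)$ satisfies $|\xi-n_j|\le Hr_j$. Since $\rho'\to0$ and $r_j\to\infty$, we have $r_j/\rho(\xi)\to1$ uniformly as $j\to\infty$. Finally, the block containing $N$ has length $o(N)$ and can be discarded.
\end{proof}

\section{Characteristic factors}\label{S:char}
In this section the system is ergodic, and all functions are real and bounded by $1$.

\begin{proposition}\label{P:char}
Let $a\in\cH$ be of polynomial growth with $a\succ\log t$, and suppose that $\E(f_i|\cZ)=0$ for some $i$.

Then $\E_{n\le N}V([a(n)])\to0$ in $L^2(\mu)$.
\end{proposition}

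\subsection{Reduction to a polynomial estimate}
Fix a parameter set $\Omega$ and consider polynomials in $n$ whose coefficients are real functions on $\Omega$. A coefficient counts as zero only if it vanishes identically. Call such a polynomial \emph{admissible} if it has positive degree and its leading coefficient is constant on $\Omega$. For a finite set $S$ of admissible polynomials put
\begin{equation}\label{E:Lambda}
\Lambda_S(f)=\limsup_{N\to\infty}\ \sup\ \E_{n\le N}\Big|\int f\cdot\prod_{q\in S}T^{[q(n)]}g_q\,d\mu\Big|,
\end{equation}
where the supremum is over the parameter in $\Omega$ and over the functions $g_q$.

Rounding is harmless here. Suppose that each $q$ occurs in the product a bounded number of times, with exponents $[q(n)]+O(1)$ whose errors may depend on $n$ and on the parameter. Then the supremum in \eqref{E:Lambda} grows by at most a bounded factor. Indeed, bound the absolute value of the integral by the sum over all possible values of the errors, absorb these values into the functions, and multiply together the functions that share a polynomial. We use this without further comment.

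\begin{lemma}\label{L:PET}
If $\nnorm f_s=0$ for all $s\in\N$, then $\Lambda_S(f)=0$ for every finite set $S$ of admissible polynomials.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:char} assuming Lemma~\ref{L:PET}]
By Lemma~\ref{L:model}, $a$ is modelled on some family $\Omega=\cL(k,\alpha)$. (In case (a) the polynomial $p$ is non-constant, so $\cS(p)$ lies in such a family.) Let $P$ be the admissible polynomial that equals $p$ at the parameter $p\in\Omega$, and let $S=\{(j-i)P\colon 0\le j\le\ell,\ j\ne i\}$. Writing $f_0=\E_{n\le N}V([a(n)])$, we have
$$
\norm{f_0}_{L^2(\mu)}^2\le\E_{n\le N}\Big|\int f_i\cdot\prod_{0\le j\le\ell,\ j\ne i}T^{(j-i)[a(n)]}f_j\,d\mu\Big|.
$$
Split this average into modelling progressions of length $H$, with $\varepsilon=1$. On each of them the exponents are $[(j-i)p(h)]+O(1)$ for some $p\in\Omega$. Letting $N\to\infty$ and then $H\to\infty$, we bound the upper limit of the right side by a multiple of $\Lambda_S(f_i)$, which is $0$.
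\end{proof}

\subsection{Proof of the polynomial estimate}
We begin with the van der Corput step. Pick $p\in S$, with leading coefficient $\lambda$. Put $S'=(S\cup\{0\})\setminus\{p\}$ and $g_0=f$, and for $q\in S'$ and $h\in\N$ let
$$
q^h(n)=p(n)+(q-p)(n+h).
$$
With suitable signs, the average in \eqref{E:Lambda} equals $\langle g_p,\E_{n\le N}v_n\rangle$, where
$$
v_n=\pm\prod_{q\in S'}T^{[q(n)]-[p(n)]}g_q.
$$
Van der Corput's inequality bounds $\norm{\E_{n\le N}v_n}^2$ by an absolute constant times $\E_{h\le H}\E_{n\le N}|\langle v_n,v_{n+h}\rangle|+1/H+H/N$. Composing with $T^{[p(n)]}$ in each inner product, we obtain
\begin{equation}\label{E:vdC}
\Lambda_S(f)^2\ll\limsup_{H\to\infty}\E_{h\le H}C_h,
\end{equation}
where
$$
C_h=\limsup_{N\to\infty}\ \sup\ \E_{n\le N}\Big|\int\prod_{q\in S'}T^{[q(n)]}g_q\cdot T^{[q^h(n)]+\epsilon_q}g_q\,d\mu\Big|
$$
and the rounding errors $\epsilon_q=\epsilon_q(n,h)$ lie in $\{-1,0,1\}$.

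{\bf Linear families.} We claim that if all members of $S$ are linear, then $\Lambda_S(f)\ll_S\nnorm f_{|S|+1}$ for every $f$. This is clear if $S$ is empty, and we use induction on $|S|$. Each $q^h-q$ is a constant, equal to $-\lambda h$ when $q=0$. For $q\ne0$ this constant can be absorbed into a function. So, uniformly in $h$,
$$
C_h\ll\sum_{|j|\le1}\Lambda_{S\setminus\{p\}}\big(f\cdot T^{[-\lambda h]+j}f\big)\ll\sum_{|j|\le1}\nnorm{f\cdot T^{[-\lambda h]+j}f}_{|S|}.
$$
For $h\le H$ the integers $[-\lambda h]+j$ are $O_\lambda(H)$, and each value occurs $O_\lambda(1)$ times. The claim now follows from \eqref{E:vdC} and \eqref{E:holder}.

{\bf General families.} Let all seminorms of $f$ vanish, and suppose that $\Lambda_S(f)>0$ for some $S$. Let $d$ be the least possible maximal degree of such an $S$. By the linear case, $d\ge2$. For such an $S$ of maximal degree $d$, and $p\in S$ of degree $d$, let $w_j$ be the number of distinct leading coefficients among the polynomials of degree $j$ in $\{q-p\colon q\in S'\}$. Choose $(S,p)$ so that the \emph{type} $(w_d,\ldots,w_0)$ is lexicographically least.

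For large $h$ every $q^h$ is admissible. Indeed, if $\deg q=d$, then $q^h$ has the same leading term as $q$. If $\deg q<d$, then $q^h$ has leading term $(c-d\lambda h)n^{d-1}$, where $c$ is either $0$ or the leading coefficient of $q$. For these $h$ we have $C_h\ll\Lambda_{S_h}(f)$, where
$$
S_h=\{q,q^h\colon q\in S'\}\setminus\{0\}.
$$
By \eqref{E:vdC} we can fix such an $h$ with $\Lambda_{S_h}(f)>0$. By minimality, $S_h$ has maximal degree $d$.

Since $q^h-p$ is a shift of $q-p$, the differences $q-p$ with $q\in S_h\cup\{0\}$ are non-zero and have the same set of leading terms as those with $q\in S'$. Choose $\tilde p\in S_h$ of degree $d$ with $j=\deg(\tilde p-p)$ as small as possible. All the differences have degree at least $j$, because $\deg(q-p)=d$ when $\deg q<d$. Now replace $q-p$ by $q-\tilde p$. The leading terms of degree greater than $j$ do not change, while the $w_j$ leading coefficients in degree $j$ are translated so that exactly one of them becomes $0$. Thus $(S_h,\tilde p)$ has smaller type than $(S,p)$. This contradiction proves Lemma~\ref{L:PET}. \qed

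\section{Equidistribution on nilmanifolds}\label{S:nil}
\subsection{Uniformity from compactness}
\begin{proposition}\label{P:compact}
Let $Y=G/\Gamma$ with $G$ connected and simply connected, let $b\in G$, and let $\cP$ be a shift invariant family of real polynomials of degree at most $k$. Suppose that
\begin{equation}\label{E:weyl}
\lim_{N\to\infty}\sup_{p\in\cP}\big|\E_{n\le N}\,e(\eta(b)p(n))\big|=0
\end{equation}
for every non-zero horizontal character $\eta$.

Then for every $F\in C(Y)$ we have $\E_{n\le N}F(b^{p(n)}\Gamma)\to\int F\,dm_Y$ uniformly in $p\in\cP$.
\end{proposition}
\begin{proof}
We first check that the orbits $(g(n)\Gamma)_{n\in\N}$, with $g$ as in \eqref{E:poly}, form a compact subset of $Y^\N$. Multiply $g(n)$ on the right by $\gamma^{\binom ni}$, where $\gamma\in\Gamma\cap G_i$. The product is again of the form \eqref{E:poly} and has the same orbit. Comparing the values at $n=0,\ldots,i$, we see that $g_0,\ldots,g_{i-1}$ are unchanged and that $g_i$ becomes $g_i\gamma$. Doing this for $i=0,\ldots,D$ in turn, we move each $g_i$ into a fixed compact subset of $G_i$. So the set of orbits is a continuous image of a compact set.

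Let $K$ be the closure in $Y^\N$ of the set of orbits $(b^{p(n)}\Gamma)_{n\in\N}$ with $p\in\cP$. It is compact and shift invariant, and by the previous paragraph each of its points is an orbit $(g(n)\Gamma)_{n\in\N}$ with $g$ as in \eqref{E:poly}. The function $g\Gamma\mapsto e(\eta(g))$ is continuous on $Y$, so for each $N$ the supremum in \eqref{E:weyl} also bounds $|\E_{n\le N}e(\eta(g(n)))|$ for this orbit. By Theorem~\ref{T:Leibman}, every point of $K$ is equidistributed in $Y$.

We may assume that $\int F\,dm_Y=0$. Given $\varepsilon>0$, the open sets
$$
\{y\in K\colon|\E_{n\le L}F(y_n)|<\varepsilon\},\qquad L\in\N,
$$
cover $K$, and hence so do those with $L\le L_0$, for some $L_0$. Thus every $y\in K$ begins with a block of length at most $L_0$ on which the average of $F$ is less than $\varepsilon$ in modulus. Deleting this block leaves a point of $K$, so we can repeat. It follows that $|\E_{n\le N}F(y_n)|\le\varepsilon+L_0\norm F_\infty/N$ for all $y\in K$.
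\end{proof}

\subsection{Nilsequences along Hardy sequences}
\begin{proposition}\label{P:nil}
Let $\psi$ be a nilsequence.
\begin{itemize}
\item[(a)] If $a\in\cH$ has polynomial growth and satisfies \textup{(i)}, then $\E_{n\le N}\psi([a(n)])$ and $\E_{n\le N}\psi(n)$ converge to the same limit.
\item[(b)] If $P\in\R[t]$ and $P(n)$ is either equidistributed mod $1$, or periodic mod $1$ and never an integer, then $\E_{n\le N}\psi([P(n)])$ converges.
\end{itemize}
\end{proposition}
\begin{proof}
Write $\psi(n)=F'(\beta^n\Gamma')$ on $G'/\Gamma'$, with $G'$ connected and simply connected. Let $G=\R\times G'$, $\Gamma=\Z\times\Gamma'$, $b=(1,\beta)$, and let $\pi\colon Y=G/\Gamma\to\T$ be the first coordinate. The bounded function $\Phi(x,z)=F'(\beta^{-\{x\}}z)$ on $Y$ is continuous outside $\pi^{-1}(0)$, and
$$
\psi([t])=\Phi(b^t\Gamma)\qquad(t\in\R).
$$
If $\eta(b)=0$ for some non-zero horizontal character $\eta$, replace $G$ by $\ker\eta$, which contains every $b^t$, and restrict $\Phi$ and $\pi$ accordingly. The dimension drops, so after finitely many steps we have $\eta(b)\ne0$ for all $\eta\ne0$. Since $\pi(b^ty)=t+\pi(y)$, invariance of $m_Y$ gives $m_Y(\pi^{-1}(0))=0$.

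(a) We claim that $a$ is modelled on a family $\cP$ that satisfies \eqref{E:weyl}. In case (b) of Lemma~\ref{L:model}, take $\cP=\cL(k,\sigma\alpha)$, with $\alpha$ chosen so that the countably many numbers $\alpha\eta(b)$, $\eta\ne0$, are all irrational. In case (a), take $\cP=\cS(p)$. By (i), $p-p(0)$ is not a real multiple of an integer polynomial, so each $\eta(b)(p-p(0))$ has an irrational coefficient. In both cases Weyl's theorem gives \eqref{E:weyl}.

Let $F\in C(Y)$ and $\delta>0$. By Proposition~\ref{P:compact} there is $H$ such that $\E_{h\le H}F(b^{p(h)}\Gamma)$ is within $\delta$ of $\int F\,dm_Y$ for all $p\in\cP$. The function $t\mapsto F(b^t\Gamma)$ is uniformly continuous. So, for small $\varepsilon$, the average of $F(b^{a(n)}\Gamma)$ over each modelling progression is within $2\delta$ of $\int F\,dm_Y$. Hence $b^{a(n)}\Gamma$ is equidistributed in $Y$. As $\Phi$ is continuous $m_Y$-almost everywhere,
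$$
\E_{n\le N}\psi([a(n)])\to\int\Phi\,dm_Y.
$$
This limit does not depend on $a$. To identify it, take $a(t)=t+\sqrt t$, for which $[a(n)]$ lists a set of density $1$ in increasing order.

(b) By Theorem~\ref{T:Leibman}, the sequence $b^{P(n)}\Gamma$ has a limiting distribution on $Y$. Its image under $\pi$ is the limiting distribution of $P(n)$ mod $1$, which has no atom at $0$. So $\Phi$ is almost everywhere continuous for this distribution, and its averages converge.
\end{proof}

\section{Proof of the convergence results}\label{S:proofs}
\subsection{Sufficiency and the limit formula}
By the ergodic decomposition and dominated convergence, we may assume that the system is ergodic.

We first pass from nilsequences to $V(n)$. Given $\varepsilon>0$, Theorem~\ref{T:HK} provides a nilsystem factor and continuous functions $F_i$ on it, bounded by $1$, with $\norm{\E(f_i|\cZ)-F_i}_{L^2(\mu)}\le\varepsilon$. Let $W(n)=T^nF_1\cdots T^{\ell n}F_\ell$. By Proposition~\ref{P:char} and telescoping,
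\begin{equation}\label{E:approx}
\limsup_{N\to\infty}\norm{\E_{n\le N}\big(V([a(n)])-W([a(n)])\big)}_{L^2(\mu)}\le\ell\varepsilon
\end{equation}
for every $a\in\cH$ of polynomial growth with $a\succ\log t$, including $a(t)=t$. At each point of the nilsystem, $n\mapsto W(n)$ is a nilsequence on its $\ell$-th power. By bounded convergence and \eqref{E:approx}, both parts of Proposition~\ref{P:nil} therefore hold in $L^2(\mu)$ with $V$ in place of $\psi$, provided that $P$ is non-constant in part (b).

{\bf Condition (i).} Part (a) now gives convergence, and it proves Theorem~\ref{T:formula}.

{\bf Condition (ii).} Let $a-cp\to d$. If $cp$ is constant, then $[a(n)]$ is eventually constant. Suppose that it is not. If $c$ is irrational, then $P=cp+d$ is equidistributed mod $1$, and so $[a(n)]=[P(n)]$ for a set of $n$ of density $1$. If $c$ is rational with denominator $v$, then $[v(a-cp)(n)]$ is eventually equal to some integer $j$, by monotonicity. For $P=cp+(j+\frac12)/v$ we then have $[a(n)]=[P(n)]$ for all large $n$, and $P(n)$ is periodic mod $1$ and never an integer. In both cases part (b) applies.

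{\bf Condition (iii).} Let $a(t)=t/m+u(t)$ with $u\ll\log t$. Then
$$
[a(n)]=\Big[\frac{n+j(n)}m\Big],\qquad j(n)=\operatorname{sgn}(m)\,\big[\,|m|u(n)\big].
$$
The sequence $j(n)$ is eventually monotone, is $O(\log n)$, and eventually has increments in $\{0,\pm1\}$. So the list $n+j(n)$, $n\le N$, differs from the list $1,\ldots,N$ by $O(\log N)$ insertions and deletions. The averages along $[a(n)]$ thus have the same limit as those along $[n/m]$, which fall under (ii). \qed

\subsection{Necessity}
Suppose that (i), (ii) and (iii) all fail. Then $a=P+u$, where $P=cp$ with $p\in\Z[t]$ and $p(0)=0$, the function $u\ll\log t$ tends to $\pm\infty$, and $P$ is not of the form $t/m$. Fix an irrational $s$. Then the limiting distribution of $P(n)+s$ mod $1$ has no atom at $0$.

We claim that for some $\theta\notin\Z$ the averages $\E_{n\le N}e(\theta[P(n)+s])$ have a non-zero limit $M$. If $c$ is irrational and $p\ne0$, take $\theta=1/c$; then $M=e(s/c)\int_0^1e(-x/c)\,dx\ne0$. Otherwise $P=Q/v$ with $Q\in\Z[t]$ and $v\in\N$. The sequence $[P(n)+s]$ is then periodic to every modulus, and it suffices to find a modulus to which it is not equidistributed.
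\begin{itemize}
\item If $Q=0$, the sequence is constant.
\item If $Q=wt$ with $w\neq0$ coprime to $v$, then $|w|\ge2$. Modulo $|w|$ the sequence has period $v$, which is not divisible by $|w|$.
\item If $\deg Q\ge2$, choose $n_0$ with $R=|Q'(n_0)|>v$. For $n\equiv n_0\pmod{vR}$ we have $Q(n)\equiv Q(n_0)\pmod{vR^2}$. So one class modulo $R^2$ has frequency at least $1/(vR)>1/R^2$.
\end{itemize}

Now suppose that $\E_{n\le N}e(\theta[a(n)])$ converges to some $L$. For large $j\in\N$ choose $t_j$ with $u(t_j)=s\pm j$, the sign being that of $u$. Fix $\delta>0$. By \eqref{E:hopital}, $u=s\pm j+O(\delta)$ on the interval $(t_j,(1+\delta)t_j]$. So $[a(n)]=[P(n)+s]\pm j$ on this interval, except for a proportion of $n$ whose upper limit as $j\to\infty$ tends to $0$ with $\delta$. Ces\`aro convergence implies convergence to the same limit along these intervals. Letting $j\to\infty$ and then $\delta\to0$, we get $e(\pm j\theta)M\to L$. This is impossible, since $M\ne0$ and $\theta\notin\Z$. Hence convergence fails, already for $\ell=1$, for the rotation of $\T$ by $\theta$. This completes the proof of Theorem~\ref{T:conv}. \qed

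\end{document}
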